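\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\carr}{carr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Del}{Del}

\title{A short proof of simplicial approximation to CW complexes\\ by Delaunay refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm of Tinarrage turns a finite CW complex into a homotopy equivalent simplicial complex, by approximating the attaching maps on spherical Delaunay triangulations.
Its known analysis rests on covering estimates for each refinement scheme, on Smale's Vietoris theorem, and on a motion planner assembled cell by cell.
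This article proves termination and correctness without these tools.
They are replaced by a packing argument and two formulas in barycentric coordinates, one of which is Milnor's.
The proof also removes the need for a dense initial sample.
\end{abstract}

\section{Introduction}

\subsection{From cells to simplices}

Many spaces, such as Grassmannians, come with a natural cell decomposition, whereas most topological software expects a list of simplices.
Every finite CW complex has the homotopy type of a finite simplicial complex \cite[Theorem~2C.5]{Hatcher}, but the barycentric subdivisions in the classical proof make it impractical.

Tinarrage \cite{T} has given a practical algorithm.
It refines spheres by inserting points into Delaunay triangulations, finds simplicial attaching maps by solving list homomorphism problems, and attaches balls triangulated by staircases.
His main theorem \cite[Theorem~13]{T} makes two assertions.
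Any output has the homotopy type of the input, whether refinement is global or local; and with global refinement, there always is an output.
Our purpose is to give a short proof of this theorem.

\subsection{Related work}

The proof in \cite{T} has three parts.
The first shows that Delaunay refinement contracts the covering radius of a sufficiently dense sample.
It takes a separate Euclidean estimate for each kind of inserted point, followed by a control of spherical distortion.
The companion article \cite{T2} follows the same route, again for dense samples, and finds the optimal Euclidean constants.
The second part compares the simplicial and topological mapping cones, by analyzing the fibers of a quotient map and applying Smale's theorem \cite{Smale}.
The third and longest part builds a local motion planner by induction on the cells, adapting a construction of Dyer and Eilenberg \cite{DE}.
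Several families of paths must be shown to survive the gluing, and then be reparametrized and spliced with the previous planner.

The ideas that we use instead are classical.
Packing is the standard way to prove that a mesh generator stops, since Chew and Ruppert \cite{Chew,Ruppert}.
Their algorithms insert circumcenters, which are far from the existing vertices by definition; for the points inserted here, this separation has to be proved.
The staircase mapping cylinder appears in Spanier's book \cite[Chapter~3, Exercise~E]{Spanier}, and retracting a cylinder onto its base is also how \cite[Theorem~2C.5]{Hatcher} is proved.
Finally, our planner is the one that Milnor defined on arbitrary simplicial complexes \cite[proof of Lemma~2]{Milnor59}.

\subsection{Contributions}

We prove Tinarrage's theorem as Theorem~\ref{th:main}.
No result of \cite{T,T2} is used.
From homotopy theory, we quote only the textbook lemma on attaching a cell, which the original proof needs as well.

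The argument gives a little more than the original.
The initial samples need not be dense or generic.
An equiconnecting map is available after every gluing, without the injectivity hypothesis of \cite[Theorem~9]{T}.
Local refinement also terminates if one largest facet is added to the facets being refined.
We do not decide whether it terminates without this addition, which \cite{T} leaves open.
Nor do we recover the contraction rates of \cite{T,T2}, which are not part of the theorem.

The pseudocode of \cite{T} leaves two choices to the implementation: the planner, and the rule that derives lists from it.
We give explicit choices for both.
We also isolate what the proof asks of them, so that it applies to other choices without inspecting their construction.

Sections~\ref{sec:delaunay}, \ref{sec:cones} and~\ref{sec:approx} describe the algorithm and state the results.
The proofs are in Appendix~\ref{sec:proofs}.

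\subsection{Overview of the argument}

\paragraph{Conventions.}
All complexes are finite.
A simplicial complex $L$ is realized in $\R^{V(L)}$, with the maximum norm, and its vertices are identified with the basis vectors.
The coordinate $x_w$ of $x\in|L|$ is called its \emph{weight} at $w$.
The \emph{carrier} of $x$ is the simplex $\carr(x)=\{w\mid x_w>0\}$.
The unit ball $B^{d+1}$ and the unit sphere $S^d$ carry the Euclidean distance of $\R^{d+1}$.

\paragraph{Sketch of the proof.}
The algorithm handles one cell at a time.
It refines a triangulation of the boundary sphere until the attaching map can be made simplicial.
A round can fail only if some facet is large, and refining a large facet inserts a point far from all earlier ones.
The sphere has room for only finitely many such points.
The algorithm then glues a ball, made of a shell around an inner ball.
After gluing, the shell retracts onto the old complex, and the inner ball is an ordinary cell attached to it.

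\section{Delaunay refinement as a packing problem}
\label{sec:delaunay}

A finite set $A\subset S^d$ is \emph{admissible} if the polytope $\conv(A)$ contains a ball of some radius $\beta>0$ about the origin.
Its \emph{Delaunay complex} $\Del(A)$ is the boundary complex of this polytope.
If some faces are not simplices, we triangulate the boundary in any way that adds no vertex.
The diameter $\diam\sigma$ of a facet is the length of its longest edge.
We identify $|\Del(A)|$ with $S^d$ through $x\mapsto x/\|x\|$.
This map is $(1/\beta)$-Lipschitz on each facet, since its derivative has norm at most $1/\|x\|$.

Let $d\geq1$.
To \emph{refine} a set of facets, one takes certain points in each of them, projects these points radially to $S^d$, adds them to $A$, and recomputes the Delaunay complex.
Four schemes are considered in \cite{T}.
In a facet, they take respectively
\begin{itemize}
\item the barycenters of all faces of positive dimension;
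\item the midpoints of all edges;
\item the minicenter, that is, the center of the smallest enclosing ball;
\item the centroid.
\end{itemize}
Refinement is \emph{global} if it is applied to every facet, and \emph{local} if it is applied to a selection.
It enlarges the polytope, so one value of $\beta$ serves for a whole sequence of refinements.

\begin{lemma}
\label{lem:packing}
Consider any sequence of global or local refinements of an admissible set.
For every $\epsilon>0$, only finitely many steps refine a facet of diameter at least $\epsilon$.
\end{lemma}

\section{Simplicial mapping cones as cell attachments}
\label{sec:cones}

\subsection{The ball and the cylinder}

Let $K=\Del(A)$, with $A\subset S^d$ admissible, and let $P=\conv(A)$.
Orient the edges of $K$ so that no facet contains a directed cycle.
Each facet can then be written $\sigma=\{v_0,\dots,v_d\}$, with $v_i\to v_j$ for $i<j$.

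We recall the triangulation $B(K)$ of $P$ used in \cite{T}.
Fix $\rho\in(0,1)$.
Every vertex of $K$ has an \emph{inner} copy $v$ on $\rho\,\partial P$ and an \emph{outer} copy $v'$ on $\partial P$.
The \emph{inner ball} $D=\rho P$ is triangulated as the cone from the origin over the inner copy of $K$.
The remaining shell is triangulated by the staircase simplices $\{v_k,\dots,v_d,v_0',\dots,v_k'\}$, for all facets $\sigma$ and all $0\leq k\leq d$.

Given a simplicial map $g\colon K\to L$, the \emph{simplicial mapping cone} $L\cup_gB(K)$ is obtained from $L\sqcup B(K)$ by replacing each outer vertex $v'$ with $g(v)$.
It is the union of $D$ and the \emph{cylinder} $M$, which consists of $L$ and of the faces of the simplices
\begin{equation}
\label{eq:cylinder}
\sigma_k=\{v_k,\dots,v_d\}\cup\{g(v_0),\dots,g(v_k)\}.
\end{equation}
The inner ball is unaffected by the gluing, and it meets $|M|$ exactly in $\partial D$.

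\begin{lemma}
\label{lem:cylinder}
The cylinder $|M|$ deformation retracts onto $|L|$.
\end{lemma}

\subsection{Extending the homotopy equivalence}

Let $\Phi\colon B^{d+1}\to|L\cup_gB(K)|$ be the composite of the homeomorphism $B^{d+1}\to P$ that rescales each ray linearly, and the simplicial projection $P=|B(K)|\to|L\cup_gB(K)|$.
On $S^d$, it equals $|g|$.

Suppose that we are given maps $h\colon Y\to|L|$ and $\phi\colon S^d\to Y$, and a homotopy $H$ from $|g|$ to $h\circ\phi$.
For a fixed $\rho'\in(0,1)$, the algorithm extends $h$ to a map $h'\colon Y\cup_\phi B^{d+1}\to|L\cup_gB(K)|$ by setting, for $u\in S^d$,
\begin{equation}
\label{eq:extension}
h'(tu)=
\begin{cases}
\Phi(tu/\rho') & \text{if } 0\leq t\leq\rho',\\
H\bigl(u,(t-\rho')/(1-\rho')\bigr) & \text{if } \rho'\leq t\leq1.
\end{cases}
\end{equation}

\begin{proposition}
\label{prop:cone}
If $h$ is a homotopy equivalence, then so is $h'$.
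\end{proposition}

\section{Simplicial approximation in barycentric coordinates}
\label{sec:approx}

\subsection{A planner for every complex}

A \emph{local motion planner} on $|L|$ is a continuous map $\Pi\colon U\times[0,1]\to|L|$, where $U$ is a neighborhood of the diagonal in $|L|\times|L|$, such that $\Pi(x,y,\cdot)$ is a path from $x$ to $y$.
It is an \emph{equiconnecting map} if this path is constant when $x=y$.

The algorithm never subdivides $L$, so it cannot work with an arbitrarily small $U$.
By a \emph{planner}, we mean a local motion planner such that
\begin{equation}
\label{eq:P}
\carr(y)\subset\carr(x)\implies(x,y)\in U.
\end{equation}
These are the pairs joined by the straight-line homotopy of classical simplicial approximation, whose range the construction of \cite{T} is designed to extend \cite[Note~10]{T}.

\begin{lemma}[after Milnor]
\label{lem:planner}
Every simplicial complex has an explicit planner, which is an equiconnecting map.
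Its domain is the set of pairs whose carriers share a vertex.
\end{lemma}

This is enough for the main theorem.
In practice, a larger domain saves refinements, and for this reason the planner of \cite{T} also joins distant points of a cell.
The next lemma, which nothing below depends on, shows that this feature is easy to add.
If $L$ is built by successive mapping cones, we call \emph{open cell} the set of points added by one gluing.

\begin{lemma}
\label{lem:wide}
Choose a compact subset $C_i$ in each open cell of $L$.
Then $|L|$ has a planner whose domain contains every $C_i\times C_i$.
\end{lemma}

Some restriction at the boundary of a cell is necessary.
For the usual cell structure of $\R P^2$, a domain pairing one point with the whole $1$-skeleton would make that circle null-homotopic.
In particular, the informal non-antipodality criterion of \cite[Note~10]{T} is not sufficient there.
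We therefore always use the planner condition as it is formally defined in \cite[Section~4.2]{T}, through membership in $U$.

\subsection{The approximation routine}

Let $f\colon S^d\to|L|$ be continuous, let $(U,\Pi)$ be a planner on $|L|$, and let $K$ be an admissible Delaunay complex.

\paragraph{Planner condition.}
For each facet $\sigma$, the routine encloses $f(|\sigma|)$ in a set $E(\sigma)\subset|L|$.
We only use that $\diam E(\sigma)$ tends to zero with $\diam\sigma$, uniformly along the refinements.
If $f$ is $\lambda$-Lipschitz, as is assumed in \cite{T}, one can take the ball of radius $\lambda\diam\sigma/\beta$ about the image of a vertex.
Any modulus of continuity would serve as well.
A simplex $\tau\in L$ \emph{passes the test} for $\sigma$ if $E(\sigma)\times|\tau|\subset U$.

\paragraph{Lists.}
This test is turned into lists $\LL(v)\subset\carr(f(v))$ of allowed images for the vertices of $K$.
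No rule for doing so is spelled out in \cite{T}, so we give one that works with every planner.
Start from $\LL(v)=\carr(f(v))$.
Suppose that, for some facet $\sigma$, there are entries $w_v\in\LL(v)$, $v\in\sigma$, spanning a simplex of $L$ that fails the test.
Choose $v\in\sigma$ for which the weight $f(v)_{w_v}$ is least, and delete $w_v$ from $\LL(v)$.
Repeat for as long as possible.

\begin{lemma}
\label{lem:lists}
The resulting lists have the following properties.
\begin{enumerate}
\item[\textup{(L1)}]
If $g\colon K\to L$ is simplicial and $g(v)\in\LL(v)$ for all $v$, then $(f(x),|g|(x))\in U$ for all $x\in S^d$.
\item[\textup{(L2)}]
There is an $\eta>0$, fixed along the refinements, such that whenever all facets have diameter less than $\eta$, each list $\LL(v)$ contains a vertex $w$ with $f(v)_w\geq\eta$.
\end{enumerate}
\end{lemma}

Any other rule with these two properties may be substituted in what follows.
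They correspond to what the proof of \cite[Proposition~12]{T} takes from the lists.
It uses (L1) for correctness.
For termination, it takes the choices permitted by the star condition to be allowed.
On a fine triangulation, these choices include a vertex where $f(v)$ has the largest weight, which gives (L2).

\paragraph{Refinement and simplification.}
The routine is Algorithm~\ref{alg:approx}.
In its local version, the facets to refine are selected by the solver; the way they are selected plays no role here.
The final \emph{simplification} tries to delete the vertices of $K$ one after another.
A deletion is accepted only if the sample remains admissible and $g$ sends each new Delaunay facet to a simplex that passes the test.

\begin{algorithm}[ht]
\caption{Approximation of a map (after \cite[Algorithm~1]{T})}
\label{alg:approx}
\KwIn{$f\colon S^d\to|L|$ with its enclosures, an admissible Delaunay complex $K$, a planner}
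\Repeat{such a map $g$ exists}{
  form the lists $\LL(v)$\;
  search for a simplicial map $g\colon K\to L$ with $g(v)\in\LL(v)$ for all $v$\;
  \If{there is none}{refine $K$, globally or locally\;}
}
simplify $(K,g)$ and return it\;
\end{algorithm}

\begin{proposition}
\label{prop:approx}
If Algorithm~\ref{alg:approx} returns $(K,g)$, then $H(x,t)=\Pi(f(x),|g|(x),1-t)$ is a homotopy from $|g|$ to $f$.
The algorithm terminates provided that every unsuccessful round refines a facet of largest diameter.
In particular, it terminates with global refinement.
\end{proposition}

\subsection{The main theorem}

Algorithm~\ref{alg:full} applies this routine to each cell.
As in \cite{T}, the input includes the bounds from which the enclosures of the maps $f$ are computed.
One may use any of the four refinement schemes, any admissible initial samples, and any planners.

\begin{algorithm}[ht]
\caption{Approximation of a CW complex (after \cite[Algorithm~2]{T})}
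\label{alg:full}
\KwIn{a finite CW complex $X$ with its attaching maps}
let $L$ be the set of $0$-cells, with constant paths as planner, and let $h$ be the identity\;
\ForEach{cell of positive dimension, in order of increasing dimension}{
  let $\phi$ be its attaching map, and run Algorithm~\ref{alg:approx} on $f=h\circ\phi$ to get $(K,g)$\;
  replace $L$ with $L\cup_gB(K)$, and $h$ with the extension \eqref{eq:extension}\;
  equip $|L|$ with a planner\;
}
\Return{$(L,h)$}\;
\end{algorithm}

\begin{theorem}
\label{th:main}
Let $X$ be a finite CW complex.
\begin{enumerate}
\item
Whenever Algorithm~\ref{alg:full} terminates, with global or with local refinement, the map $h\colon X\to|L|$ that it returns is a homotopy equivalence.
\item
It always terminates with global refinement.
It also terminates with local refinement if each selection includes a facet of largest diameter.
\end{enumerate}
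\end{theorem}

\appendix

\section{Proofs}
\label{sec:proofs}

\subsection{Proof for Section~\ref{sec:delaunay}}

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
Suppose that a step refines a facet $\sigma=\{v_0,\dots,v_d\}$ of $\Del(A)$ with $\diam\sigma\geq\epsilon$.
Among the points taken in $\sigma$ is its centroid, the midpoint of a longest edge, or its minicenter.
Write this point as a convex combination $c=\sum_ib_iv_i$.
Since the $v_i$ are unit vectors,
\[
1-\|c\|^2=\sum_ib_i\|v_i-c\|^2\geq\frac{\epsilon^2}{4(d+1)}.
\]
For the centroid, the inequality holds because some vertex is at distance at least $\epsilon/2$ from $c$.
In the other two cases, $c$ is a convex combination of vertices that are all at distance at least $\epsilon/2$ from it: the ends of the edge, or the vertices on the boundary of the smallest enclosing ball.

The facet lies in a supporting hyperplane $\langle u,\cdot\rangle=a$ of $\conv(A)$, with $\|u\|=1$ and $a\geq\beta$.
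Thus $\langle u,c\rangle=a$, while $\langle u,x\rangle\leq a$ for every $x\in A$.
The inserted point $s=c/\|c\|$ therefore satisfies, for every $x\in A$,
\[
\|s-x\|\geq\langle u,s-x\rangle\geq a\left(\frac1{\|c\|}-1\right)\geq\frac\beta2\bigl(1-\|c\|^2\bigr)\geq\frac{\beta\epsilon^2}{8(d+1)}.
\]
Refinement never removes a point, so the points $s$ coming from different steps are at least this far apart.
As $S^d$ is compact, there are finitely many of them.
\end{proof}

\subsection{Proofs for Section~\ref{sec:cones}}

\begin{proof}[Proof of Lemma~\ref{lem:cylinder}]
We transfer the weight of each inner vertex $v$ to $g(v)$, at unit speed, taking the vertices in the order given by the orientation.
For $x\in|M|$ and $t\in[0,1]$, set
\[
R_t(x)=x+\sum_vm_v\,\bigl(g(v)-v\bigr),
\qquad
m_v=\min\Bigl\{x_v,\ \max\Bigl\{0,\ t-\sum_{u\to v}x_u\Bigr\}\Bigr\},
\]
where $u$ and $v$ range over the inner vertices.
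The vector $R_t(x)\in\R^{V(M)}$ depends continuously on $(x,t)$, and its coordinates are nonnegative with sum $1$.
It equals $x$ if $t=0$ or $x\in|L|$.
It remains to check that $R_t(x)\in|M|$ and $R_1(x)\in|L|$.

Let $x$ lie in a simplex $\sigma_k$ as in \eqref{eq:cylinder}.
Then $m_v=0$ unless $v\in\{v_k,\dots,v_d\}$, and $\sum_{u\to v_j}x_u$ equals $s_j=\sum_{i<j}x_{v_i}$.
If all the $m_v$ vanish, then $R_t(x)=x$.
Otherwise, let $j$ be the largest index with $m_{v_j}>0$, so that $j\geq k$ and $t>s_j$.
For $i<j$, we have $t-s_i>s_j-s_i\geq x_{v_i}$, hence $m_{v_i}=x_{v_i}$.
So $R_t(x)$ has no weight at $v_0,\dots,v_{j-1}$, and only $g(v_0),\dots,g(v_j)$ can have received weight.
This shows that $R_t(x)\in|\sigma_j|$.

Finally, $1-s_i\geq x_{v_i}$ for every $i$.
At $t=1$, all the inner weight has therefore been transferred, and $R_1(x)\in|g(\sigma)|\subset|L|$.
\end{proof}

The following standard fact is the one result of homotopy theory that we quote.

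\begin{lemma}[{\cite[Lemmas~3.6 and~3.7]{Milnor63}}]
\label{lem:attach}
Let $h\colon Y\to Z$ be a homotopy equivalence, let $\phi\colon S^d\to Y$ and $\psi\colon S^d\to Z$ be continuous, and let $0<\theta<1$.
Suppose that $h'\colon Y\cup_\phi B^{d+1}\to Z\cup_\psi B^{d+1}$ is a continuous extension of $h$ that sends $x\in B^{d+1}$ to $x/\theta$ when $\|x\|\leq\theta$, and into $Z$ when $\|x\|\geq\theta$.
Then $h'$ is a homotopy equivalence.
\end{lemma}

Indeed, $h'$ is the composite of the two equivalences written down in the cited proofs.
The first is $h\cup\mathrm{id}\colon Y\cup_\phi B^{d+1}\to Z\cup_{h\circ\phi}B^{d+1}$.
The second changes the attaching map from $h\circ\phi$ to $\psi$, along the homotopy that $h'$ traces on the annulus.
Milnor takes $\theta=1/2$, and a radial reparametrization gives the other values.

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
By Lemma~\ref{lem:cylinder}, $h$ is a homotopy equivalence from $Y$ to $Z=|M|$.
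The space $|L\cup_gB(K)|$ is obtained from $Z$ by attaching the single cell $D$, with characteristic map $x\mapsto\Phi(\rho x)$.
Put $\theta=\rho\rho'$.
By \eqref{eq:extension}, $h'(x)=\Phi(\rho\cdot x/\theta)$ for $\|x\|\leq\theta$.
Moreover, $h'(x)$ lies in the image of the shell for $\theta\leq\|x\|\leq\rho'$, and in $|L|$ for $\|x\|\geq\rho'$.
Both sets are contained in $Z$, so Lemma~\ref{lem:attach} applies.
\end{proof}

\subsection{Proofs for Section~\ref{sec:approx}}

\begin{proof}[Proof of Lemma~\ref{lem:planner}]
The carriers of $x$ and $y$ share a vertex exactly when $\sum_u\min(x_u,y_u)>0$.
The set $U$ of these pairs is therefore open, and it satisfies \eqref{eq:P}.
Define a continuous map $\mu$ on $U$ by
\[
\mu(x,y)_w=\frac{\min(x_w,y_w)}{\sum_u\min(x_u,y_u)}.
\]
The carrier of $\mu(x,y)$ is $\carr(x)\cap\carr(y)$, so the segments $[x,\mu(x,y)]$ and $[\mu(x,y),y]$ lie in $|L|$.
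Let $\Pi(x,y,\cdot)$ run through them in turn, each in time $1/2$.
Since $\mu(x,x)=x$, this is an equiconnecting map.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wide} \textup{(not needed for Theorem~\ref{th:main})}]
Let $D_i$ be the inner ball of the $i$th cell, and let $O_i\supset C_i$ be the open set of points with positive weight at some vertex of $D_i$.
A gluing creates no simplex on old vertices alone, so every simplex of $L$ with vertices in $D_i$ belongs to $D_i$.
Discarding the other weights and renormalizing thus defines a map $p_i\colon O_i\to D_i$, analogous to the inner representative of \cite{T}.
For $x,y\in O_i$, let $\gamma_i(x,y,\cdot)$ be the broken line through $x$, $p_i(x)$, $p_i(y)$, $y$.
Each segment takes time $1/3$, and the middle one is straight in the convex polytope $D_i$.

The compact sets $C_i$ are disjoint.
Choose continuous functions $s_i\colon|L|\times|L|\to[0,1]$, equal to $1$ on $C_i\times C_i$, with disjoint supports contained in $O_i\times O_i$.
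On the support of $s_i$, follow $\gamma_i(x,y,\cdot)$ up to the point $z=\gamma_i(x,y,s_i(x,y))$; off the supports, stay at $z=x$.
Then go from $z$ to $y$ by Lemma~\ref{lem:planner}.
The concatenated path is defined, and continuous in $(x,y)$, on the open set where $\carr(z)$ meets $\carr(y)$.

This set contains $C_i\times C_i$, where $z=y$.
To check \eqref{eq:P}, let $\carr(y)\subset\carr(x)$; we may assume that $(x,y)$ is in the support of some $s_i$.
The broken line then consists of segments of the simplex $\carr(x)$.
Choose a vertex $w$ of $D_i$ with $y_w>0$.
All four corners have positive weight at $w$, and hence so does $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
Let $g$ be as in (L1), and let $\sigma$ be a facet.
The simplex $g(\sigma)$ passes the test, since otherwise another deletion would be possible.
Hence $(f(x),|g|(x))\in E(\sigma)\times|g(\sigma)|\subset U$ for all $x\in|\sigma|$.

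For (L2), put $N=\dim L+1$, so that every point of $|L|$ has a weight of at least $1/N$.
Choose $0<\eta\leq1/N$ such that $\diam\sigma<\eta$ implies $\diam E(\sigma)<1/N$, and suppose that all facets are this small.
It suffices to show that no entry of weight at least $1/N$ is deleted.
Such an entry would be the lightest in a family $(w_v)_{v\in\sigma}$ that fails the test, so that $f(v)_{w_v}\geq1/N$ for all $v\in\sigma$.
Every $x\in E(\sigma)$ is at distance less than $1/N$ from each $f(v)$, so $\carr(x)$ contains all the $w_v$.
By \eqref{eq:P}, the family passes the test, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
When the loop ends, $(f(x),|g|(x))\in U$ for all $x$, by (L1).
Simplification takes finitely many steps and preserves this property: $|g|$ is unchanged on the surviving facets, and the new facets pass the test.
So $H$ is defined, and it is a homotopy from $|g|$ to $f$.

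For termination, take $\eta$ from (L2), and choose $0<\epsilon\leq\eta$ such that $\diam\sigma<\epsilon$ implies $\diam E(\sigma)<\eta$.
Consider a round in which all facets have diameter less than $\epsilon$, and pick $g(v)\in\LL(v)$ with $f(v)_{g(v)}\geq\eta$.
Given a facet $\sigma$ and a point $x\in E(\sigma)$, we have $x_{g(v)}>0$ for all $v\in\sigma$.
Thus $g(\sigma)$ is a face of $\carr(x)$, the map $g$ is simplicial, and the round succeeds.

If $d=0$, the facets are points and the first round succeeds.
If $d\geq1$, every unsuccessful round has a facet of diameter at least $\epsilon$, and by hypothesis it refines one.
By Lemma~\ref{lem:packing}, there are finitely many such rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A planner is available at every stage, by Lemma~\ref{lem:planner}.
Let $Y\subset X$ be the union of the cells handled so far.
We show by induction that $h\colon Y\to|L|$ is a homotopy equivalence, which is clear for the $0$-skeleton.
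The attaching map $\phi$ of the next cell takes its values in $Y$, because cells are handled by increasing dimension.
If Algorithm~\ref{alg:approx} returns $(K,g)$, then Proposition~\ref{prop:approx} supplies the homotopy $H$ from $|g|$ to $h\circ\phi$ used in \eqref{eq:extension}.
By Proposition~\ref{prop:cone}, the extended map is a homotopy equivalence.
After the last cell, $Y=X$, which proves the first assertion.

Algorithm~\ref{alg:full} makes finitely many calls to Algorithm~\ref{alg:approx}.
Under either hypothesis of the second assertion, each call terminates by Proposition~\ref{prop:approx}.
\end{proof}

\end{document}
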